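\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dett}{\mathrm{det}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{Group and algebra hyperdeterminants of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius factored the determinant of the multiplication table of a finite group. Amanov recently did the same for Cayley's hyperdeterminant of the $d$-way table when $d$ is even. For odd $d$ that hyperdeterminant is zero. We construct a substitute for every $d\ge3$. It is an explicit invariant of degree less than $8dn^2$ which has the Frobenius factorization, with a positive constant, on every group of order $n$. It is nonzero on an algebra tensor exactly when the algebra is semisimple. For abelian groups we lower the degree to $O(n^{d/(d-1)}\log^2 n)$ and obtain a closed formula. For odd $d$ this is optimal up to the logarithmic factor, and it determines the growth exponent of the smallest degree of an invariant of $d$-way tensors.
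\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group of order $n$, with a variable $x_g$ for each $g\in G$. The \textit{group tensor} of order $d$ is the hypermatrix
$$
C^G_d(x)_{g_1,\ldots,g_d}=x_{g_1\cdots g_d}.
$$
Write $\widehat G$ for the set of irreducible representations of $G$ up to equivalence, and put $n_\rho=\dim\rho$ and $\rho(x)=\sum_g x_g\rho(g)$. For $d=2$, the factorization of the determinant of $C^G_d(x)$ goes back to the beginnings of character theory. It was recently extended to Cayley's first hyperdeterminant $\dett_d$.

\begin{theorem}[Frobenius \cite{frob} for $d=2$, Amanov \cite{am}]\label{th:old}
If $d$ is even, then
$$
\dett_d(C^G_d(x))=c\prod_{\rho\in\widehat G}\det(\rho(x))^{n_\rho}
$$
for an explicit constant $c\neq0$. For $d=2$ we have $c=\pm1$.
\end{theorem}

We view a tensor $T\in(\CC^n)^{\otimes d}$ as a $d$-linear form on $\CC^n$. A polynomial $\Delta$ is an \textit{invariant of weight} $k\ge1$ if
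\begin{equation}\label{eq:weight}
\Delta(T\circ(g_1,\ldots,g_d))=\det(g_1)^k\cdots\det(g_d)^k\,\Delta(T)
\end{equation}
for all $n\times n$ matrices $g_i$. These are the nonconstant homogeneous $\mathrm{SL}(n)^{\times d}$-invariants, or hyperdeterminants in Cayley's sense. The degree of $\Delta$ is $kn$.

For even $d$, the polynomial $\dett_d$ has weight $1$. For odd $d$ it vanishes, and every nonzero invariant has weight
\begin{equation}\label{eq:lower}
k\ge n^{1/(d-1)},
\end{equation}
see \cite{bi,ay}. As observed in \cite{am}, any invariant factors on $C^G_d(x)$ in the manner of Frobenius, but the constant in front may be zero. For odd $d$, no concrete invariant with a nonzero constant was available for general $G$. We remove the parity hypothesis.

\begin{theorem}[Main theorem]\label{th:main}
Let $d\ge3$ and $n\ge2$.
\begin{enumerate}
\item[(i)] There is an explicit invariant $\Delta_{d,n}$ of weight $k<8dn$ such that, for every group $G$ of order $n$,
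$$
\Delta_{d,n}(C^G_d(x))=H_G\prod_{\rho\in\widehat G}\det(\rho(x))^{kn_\rho},
$$
where $H_G$ is a positive integer, given by \eqref{eq:HG} and \eqref{eq:squares}.
\item[(ii)] There is an explicit invariant $\Delta'_{d,n}$ of weight
\begin{equation}\label{eq:kbound}
k\le 192\,d\,(d+\log_2n)^2\,n^{1/(d-1)}
\end{equation}
such that, for every abelian group $G$ of order $n$,
$$
\Delta'_{d,n}(C^G_d(x))=n^{nk(d/2-1)}\prod_{\chi\in\widehat G}\chi(x)^k .
$$
\end{enumerate}
\end{theorem}

For fixed odd $d$, the bound \eqref{eq:lower} shows that (ii) is optimal up to a factor $O(\log^2n)$.

\begin{example}[Three-way circulant]
Let $G=\ZZ_n$, $d=3$ and $\omega=e^{2\pi i/n}$. With $k=O(\sqrt n\log^2n)$ we get
$$
\Delta'_{3,n}\big(x_{(i_1+i_2+i_3)\bmod n}\big)=n^{nk/2}\prod_{a=0}^{n-1}\Big(\sum_{j=0}^{n-1}x_j\omega^{aj}\Big)^k ,
$$
while there are no nonzero invariants of weight below $\sqrt n$.
\end{example}

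The two parts of the main theorem rest on two independent evaluations, which we describe next.

\subsection{Matrix algebras}
Let $B=\bigoplus_\rho\Mat_{n_\rho}(\CC)$ have dimension $n$. Identify it with $\CC^n$ through the matrix units, and let $\tau$ be the sum of the traces of the blocks. Define
$$
\mathsf M_B(a_1,\ldots,a_d)=\tau(a_1\cdots a_d).
$$
For a single block this is the iterated matrix multiplication tensor.

\begin{theorem}\label{th:mat}
Let $d\ge3$ and $n\ge2$, and let $p$ be the least prime greater than $n$. The polynomial $\Delta_{d,n}$ defined in \eqref{eq:def} is an invariant of weight $4d(p-1)$. Its value $\Delta_{d,n}(\mathsf M_B)$ is a positive integer for every $B$ of dimension $n$.
\end{theorem}

In particular, an explicit invariant of degree less than $24m^4$ is nonzero on the tensor of $m\times m$ matrix multiplication. B\"urgisser and Ikenmeyer \cite{bi} considered the unique invariant of degree $m^3$, whose value on this tensor is known to be nonzero only in small cases \cite{lzx}. We are not aware of an earlier bound polynomial in $m$.

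Our invariant is built from a block determinant, as are the semi-invariants of quivers \cite{dw}. On $\mathsf M_B$ this determinant becomes a resultant, and the value of the invariant becomes a sum of nonnegative terms. A congruence of Glynn \cite{glynn} shows that one term is positive.

\subsection{Commutative algebras}
For $B=\CC^n$ the tensor $\mathsf M_B$ is the unit tensor $\mathsf I_n$. A \textit{slice} of $[k]^d$ is obtained by fixing one coordinate. A \textit{diagonal} is a subset that meets every slice exactly once. The standard invariants evaluate on $\mathsf I_n$ to signed counts of partitions into diagonals \cite{bi,ay}. We avoid all cancellation by making the partition unique.

\begin{theorem}\label{th:design}
Let $d\ge3$ and $n\ge2$. For some multiple $k$ of $4$ satisfying \eqref{eq:kbound}, there is an explicit set $\HH\subseteq[k]^d$ that is a union of $n$ disjoint diagonals and has no other partition into diagonals.
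\end{theorem}

Let $\delta_d(n)$ be the smallest degree of a nonzero invariant of $(\CC^n)^{\otimes d}$. B\"urgisser and Ikenmeyer asked how close $\delta_3(n)/n$ is to $\sqrt n$ \cite[Problem 5.17]{bi}. For odd $d$, Amanov and Yeliussizov \cite{ay} proved
$$
n\lceil n^{1/(d-1)}\rceil\le\delta_d(n)\le n^2 .
$$
They showed that the lower bound is attained for special $n$, and conjectured that it is attained outside one explicit family of exceptions. On the unit tensor, the known cases of the Alon--Tarsi conjecture likewise give only degree $O(n^2)$. Theorem~\ref{th:main}(ii) confirms the conjectured exponent for all $n$.

\begin{corollary}\label{cor:delta}
For fixed odd $d\ge3$ we have $\delta_d(n)=O(n^{d/(d-1)}\log^2n)$. Hence $\delta_d(n)=n^{d/(d-1)+o(1)}$.
\end{corollary}

The proof of Theorem~\ref{th:design} encodes a system of linear equations in the slices, in the spirit of De Loera and Onn \cite{dlo}. It then uses a convexity argument of Behrend's type \cite{beh}. Cyclic designs whose extremal winding numbers force a unique colouring also occur in Ercan's recent work on Rota's basis conjecture \cite{ercan}. There the other colourings are controlled $2$-adically, whereas here they do not exist.

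\subsection{Arbitrary algebras}
Let $A$ be an associative $\CC$-algebra with basis $a_1,\ldots,a_n$, and let $\ell_x$ be the linear form with $\ell_x(a_i)=x_i$. The \textit{algebra tensor} is
$$
C^A_d(x)_{i_1,\ldots,i_d}=\ell_x(a_{i_1}\cdots a_{i_d}).
$$
The following criterion was given in \cite{am} for $\dett_d$ with $d$ even. Its vanishing half comes from Bl\"aser and Lysikov \cite{bly}.

\begin{theorem}\label{th:alg}
Let $d\ge3$ and $n\ge 2$. The polynomial $\Delta_{d,n}(C^A_d(x))$ is nonzero if and only if $A$ is semisimple.
\end{theorem}

The best possible statement would be that, for odd $d$, weight $O(n^{1/(d-1)})$ suffices for every group. We do not prove this. For abelian groups a factor $\log^2n$ remains, and for general groups our weight is $O(n)$. We also do not decide whether the invariants of exactly minimal degree are nonzero on these tensors.

Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:red} reduces group tensors to $\mathsf M_B$. Sections~\ref{sec:mat} and~\ref{sec:unit} prove parts (i) and (ii) of the main theorem. Section~\ref{sec:alg} treats arbitrary algebras.

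\section{Preliminaries}\label{sec:pre}
We write $[n]=\{1,\ldots,n\}$. Throughout, $d\ge3$ and $n\ge2$.

\subsection{Hyperdeterminants of designs}
Let $\HH=D_1\sqcup\cdots\sqcup D_n\subseteq[k]^d$ be a union of diagonals. Every slice contains one cell of each $D_s$, and we order these $n$ cells by $s$. For $\sigma:\HH\to[n]$, let $\sgn_i(\sigma)$ be the product of the signs of the restrictions of $\sigma$ to the $k$ slices in direction $i$. The sign of a non-bijective map is taken to be $0$. Following \cite{bi,ay}, put
$$
\Delta_\HH(T)=\frac1{n!}\sum_{\sigma_1,\ldots,\sigma_d:\HH\to[n]}\ \prod_{i=1}^d\sgn_i(\sigma_i)\prod_{h\in\HH}T_{\sigma_1(h),\ldots,\sigma_d(h)} .
$$
This contracts $T^{\otimes kn}$ with $k$ determinants in each mode, so it is an invariant of weight $k$.

\begin{lemma}\label{lem:design}
If $k$ is even and $\HH$ has only one partition into diagonals, then $\Delta_\HH(\mathsf I_n)=1$.
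\end{lemma}
\begin{proof}
A term is nonzero exactly when $\sigma_1=\cdots=\sigma_d$ and the fibres of this map are diagonals. The map is then constant on each $D_s$, with value $\pi(s)$ for some $\pi\in S_n$. Each of these $n!$ terms equals $\sgn(\pi)^{kd}=1$.
\end{proof}

\subsection{An invariant functional}
Let $p$ be the least prime greater than $n$, and put $u=p-1$. Then $u$ is even, and $u<2n$ by Bertrand's postulate. For $v_1,\ldots,v_{nu}\in\CC^n$, let $\theta(v_1,\ldots,v_{nu})$ be the coefficient of $t_1\cdots t_{nu}$ in
$$
\det(w_1,\ldots,w_n)^u,\qquad w_s=\sum_{(s-1)u<l\le su}t_lv_l .
$$

\begin{lemma}[Glynn \cite{glynn}]\label{lem:glynn}
The integer $\theta(e_{i_1},\ldots,e_{i_{nu}})$ is zero unless each $i\in[n]$ occurs $u$ times among the indices. In that case it is congruent to $(-1)^n$ modulo $p$.
\end{lemma}
\begin{proof}
Let $L_{si}$ be the number of $l$ with $(s-1)u<l\le su$ and $i_l=i$. The integer in question is $L!=\prod L_{si}!$ times the coefficient of $X^L$ in $\det(X)^u$. This gives the first claim.

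In characteristic $p$, the substitution $y_s\mapsto\sum_iX_{si}y_i$ preserves the ideal $(y_1^p,\ldots,y_n^p)$. On the one-dimensional top degree of the quotient it acts by a multiplicative polynomial in $X$ of degree $nu$, hence by $\det(X)^u$. Expanding $\prod_s(\sum_iX_{si}y_i)^u$ gives
$$
\det(X)^u\equiv\sum_L \frac{u!^{\,n}}{L!}\,X^L \pmod p,
$$
summed over the $L$ with all row and column sums equal to $u$. Finally, $u!\equiv-1$.
\end{proof}

For $\xi^1,\ldots,\xi^{2u}\in\CC^n$ set
$$
\Theta(\xi^1,\ldots,\xi^{2u})=\sum_{1\le b_1\le\cdots\le b_{nu}\le2u}\theta(\xi^{b_1},\ldots,\xi^{b_{nu}}).
$$
For a polynomial $f$ in $2u$ vectors $y^1,\ldots,y^{2u}\in\CC^n$, define
$$
\langle f\rangle=\Theta(\partial/\partial y^1,\ldots,\partial/\partial y^{2u})f\,\big|_{y=0}.
$$

\begin{lemma}\label{lem:func}
The functional $\langle\cdot\rangle$ has the following properties.
\begin{enumerate}
\item[(a)] $\langle f(gy^1,\ldots,gy^{2u})\rangle=\det(g)^u\langle f\rangle$ for every matrix $g$.
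\item[(b)] It kills a monomial unless, for each $i\in[n]$, the total degree in $y^1_i,\ldots,y^{2u}_i$ is $u$.
\item[(c)] If $\alpha_1,\ldots,\alpha_{2u}\subseteq[n]$ cover each element exactly $u$ times, then $\langle\prod_b\prod_{i\in\alpha_b}y^b_i\rangle\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\Theta(g^t\xi)=\det(g)^u\Theta(\xi)$. Part (b) follows from Lemma~\ref{lem:glynn}. The number in (c) is the coefficient of $\prod_b\prod_{i\in\alpha_b}\xi^b_i$ in $\Theta$. It is a sum of $\prod_b|\alpha_b|!$ values of $\theta$, each congruent to $(-1)^n$. Since $|\alpha_b|\le n<p$, the sum is nonzero modulo $p$.
\end{proof}

\section{Reduction to Wedderburn form}\label{sec:red}
The factorization in this section is essentially that of \cite{am}. We derive it in the normalization we need. For an algebra $A$ as above, let $\mu_A$ be the $d$-way tensor whose entry at $(i_1,\ldots,i_{d-1},l)$ is the coefficient of $a_l$ in $a_{i_1}\cdots a_{i_{d-1}}$.

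\begin{lemma}\label{lem:red}
Let $\Delta$ be an invariant of weight $k$, where $4\mid k$. Then
\begin{equation}\label{eq:fac}
\Delta(C^A_d(x))=\Delta(\mu_A)\,\det(C^A_2(x))^k .
\end{equation}
If $\Phi:A\to B=\bigoplus_\rho\Mat_{n_\rho}(\CC)$ is an algebra isomorphism, then
$$
\Delta(\mu_A)=\det(\Phi)^{(d-2)k}\Delta(\mathsf M_B).
$$
For a group $G$ of order $n$ we obtain $\Delta(C^G_d(x))=H_G\prod_\rho\det(\rho(x))^{kn_\rho}$, with
\begin{equation}\label{eq:HG}
H_G=\Delta(\mathsf M_B)\prod_{\rho\in\widehat G}(n/n_\rho)^{n_\rho^2\,k(d/2-1)} .
\end{equation}
\end{lemma}
\begin{proof}
The tensor $C^A_d(x)$ is obtained from $\mu_A$ by applying the matrix $C^A_2(x)$ in the last mode. So \eqref{eq:fac} follows from \eqref{eq:weight}.

Now choose $x$ with $\ell_x=\tau\circ\Phi$. Then $C^A_d(x)=\mathsf M_B\circ(\Phi,\ldots,\Phi)$. Also $\det C_2^A(x)=\pm\det(\Phi)^2$, because the Gram matrix of $\tau(ab)$ on the matrix units is a permutation matrix. Substituting in \eqref{eq:fac} gives the second claim.

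For $A=\CC G$ and $\Phi=\bigoplus_\rho\rho$, this choice of $x$ is $x_g=\sum_\rho\tr\rho(g)$. Schur orthogonality gives $\rho(x)=(n/n_\rho)\,\mathrm{Id}$. By the theorem of Frobenius, $\det(\Phi)^2=\pm\prod_\rho(n/n_\rho)^{n_\rho^2}$. Apply the same theorem to \eqref{eq:fac} for general $x$. All signs disappear because $4\mid k$.
\end{proof}

\section{Matrix algebra tensor}\label{sec:mat}

\subsection{The invariant}
Index the modes by $\ZZ_d$. Take a vector variable $y_{j,i}\in\CC^n$ for every $j\in\ZZ_{4d}$ and every mode $i\not\equiv j,j+1\pmod d$. Denote the collection of these variables by $\mathbf y$.

Let $\beta_j(v,w)$ be the value of $T$ with $v$ in mode $j$, with $w$ in mode $j+1$, and with $y_{j,i}$ in each remaining mode $i$. The expression
$$
\sum_{j\in\ZZ_{4d}}\beta_j(v_j,v_{j+1})
$$
is a bilinear form in $(v_1,v_3,\ldots,v_{4d-1})$ and $(v_0,v_2,\ldots,v_{4d-2})$. Let $R_T(\mathbf y)$ be the determinant of its $2dn\times2dn$ matrix.

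Take $2u$ independent copies $\mathbf y^1,\ldots,\mathbf y^{2u}$ of the variables. Let $\langle\!\langle\cdot\rangle\!\rangle$ be the functional that applies $\langle\cdot\rangle$ to $(y^1_{j,i},\ldots,y^{2u}_{j,i})$ for every pair $(j,i)$. We define
\begin{equation}\label{eq:def}
\Delta_{d,n}(T)=\big\langle\!\big\langle R_T(\mathbf y^1)\cdots R_T(\mathbf y^{2u})\big\rangle\!\big\rangle .
\end{equation}
This polynomial has integer coefficients.

Replace $T$ by $T\circ(g_1,\ldots,g_d)$. Four of the vectors $v_j$ belong to mode $i$. Hence each $R_T$ is multiplied by $\prod_i\det(g_i)^4$, and each $y_{j,i}$ is replaced by $g_iy_{j,i}$. For each $i$ there are $4(d-2)$ pairs $(j,i)$. By Lemma~\ref{lem:func}(a), $\Delta_{d,n}$ is therefore an invariant of weight
$$
8u+4(d-2)u=4du .
$$

\subsection{Evaluation}
Let $T=\mathsf M_B$, so that the $y_{j,i}$ are elements of $B$. Put $z_j=y_{j,j+2}\,y_{j,j+3}\cdots y_{j,j-1}$, with the second index read modulo $d$. Set
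$$
P=z_{4d-2}\cdots z_2z_0,\qquad Q=z_{4d-1}\cdots z_3z_1 .
$$
Each of $P$ and $Q$ is a product of $e:=2d(d-2)$ of the variables, and every variable is used exactly once. Let $\mathsf L_a$ and $\mathsf R_a$ denote left and right multiplication by $a$ on $B$.

\begin{lemma}\label{lem:res}
We have $R_{\mathsf M_B}(\mathbf y)=\det(\mathsf L_P-\mathsf R_Q)$.
\end{lemma}
\begin{proof}
Since $\tau$ is a trace, $\beta_j(v,w)=\tau(vwz_j)$. The bilinear form is thus
$$
\sum_{j\text{ odd}}\tau\big(v_j(z_{j-1}v_{j-1}+v_{j+1}z_j)\big).
$$
The Gram determinant of $\tau(ab)$ is $\pm1$, and it enters to the even power $2d$. So $R_{\mathsf M_B}$ is the determinant of the block matrix with the blocks $\mathsf L_{z_{j-1}}$ on the diagonal and the blocks $\mathsf R_{z_j}$ on the cyclic superdiagonal, for odd $j$.

We may assume that all $z_j$ are invertible. Put $C_j=\mathsf L_{z_{j-1}}^{-1}\mathsf R_{z_j}$. As the number of diagonal blocks is even, the determinant equals
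$$
\det(\mathsf L_P)\det(1-C_1C_3\cdots C_{4d-1}).
$$
Left and right multiplications commute, so $C_1C_3\cdots C_{4d-1}=\mathsf L_P^{-1}\mathsf R_Q$.
\end{proof}

For a partition $\lambda$ inside the $m\times m$ square, put $\hat\lambda=(m-\lambda'_m,\ldots,m-\lambda'_1)$, where $\lambda'$ is the conjugate partition. The dual Cauchy identity \cite[Ch.~I, \S4]{mac} gives
\begin{equation}\label{eq:cauchy}
\prod_{i,j=1}^m(p_i-q_j)=\sum_\lambda(-1)^{|\hat\lambda|}s_\lambda(p)\,s_{\hat\lambda}(q).
\end{equation}

A \textit{shape} for $B$ is a tuple $\lambda=(\lambda^\rho)_\rho$ with $\lambda^\rho$ inside the $n_\rho\times n_\rho$ square. We define $\hat\lambda$ blockwise and put $|\lambda|=\sum_\rho|\lambda^\rho|$. For $y=(y_\rho)\in B$ let $\Sch_\lambda(y)=\bigotimes_\rho\Sch_{\lambda^\rho}(y_\rho)$, using the Schur functors. We realize each Schur module as a subspace of a tensor power defined over $\mathbb R$, and choose a real orthonormal basis in it. The entries of $\Sch_\lambda(y)$ are then real forms of degree $|\lambda|$, and
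$$
\Sch_\lambda(yy')=\Sch_\lambda(y)\Sch_\lambda(y'),\qquad \Sch_\lambda(y^t)=\Sch_\lambda(y)^t .
$$
For a tuple of shapes $\bl=(\lambda_1,\ldots,\lambda_{2u})$, apply our functional entrywise to define the matrix
$$
X_{\bl}=\big\langle\Sch_{\lambda_1}(y^1)\otimes\cdots\otimes\Sch_{\lambda_{2u}}(y^{2u})\big\rangle .
$$

\begin{lemma}\label{lem:squares}
Each $X_{\bl}$ is real and symmetric, and
\begin{equation}\label{eq:squares}
\Delta_{d,n}(\mathsf M_B)=\sum_{\bl}\tr\big(X_{\bl}^{\,e}\big)\,\tr\big(X_{\hat{\bl}}^{\,e}\big).
\end{equation}
\end{lemma}
\begin{proof}
The matrix is real by construction. Transposition is a linear map of $B$ with determinant $\pm1$, and $u$ is even. So Lemma~\ref{lem:func}(a) gives $X_{\bl}^t=X_{\bl}$.

On each block, the eigenvalues of $\mathsf L_P-\mathsf R_Q$ are the differences of the eigenvalues of $P$ and $Q$. By Lemma~\ref{lem:res} and \eqref{eq:cauchy},
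$$
\prod_bR_{\mathsf M_B}(\mathbf y^b)=\sum_{\bl}(-1)^{\sum_b|\hat\lambda_b|}\ \tr\Big(\bigotimes_b\Sch_{\lambda_b}(P^b)\Big)\,\tr\Big(\bigotimes_b\Sch_{\hat\lambda_b}(Q^b)\Big),
$$
where $P^b,Q^b$ are formed from $\mathbf y^b$. The matrix under the first trace is a product of $e$ factors $\bigotimes_b\Sch_{\lambda_b}(y^b_{j,i})$ in disjoint sets of variables. The functional turns each factor into $X_{\bl}$. The second trace, which involves the remaining variables, is treated in the same way. Finally, $X_{\hat{\bl}}=0$ unless $\sum_b|\hat\lambda_b|=nu$. This number is even, so the signs can be dropped.
\end{proof}

As $e$ is even, every term of \eqref{eq:squares} is nonnegative. To find a positive term we use the corner minors of a matrix, whose product is familiar from Frobenius splitting \cite{knu}. Let $\delta^+$ and $\delta^-$ be the shapes with components $(n_\rho,\ldots,2,1)$ and $(n_\rho-1,\ldots,1,0)$. The operation $\lambda\mapsto\hat\lambda$ exchanges them.

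\begin{lemma}\label{lem:stair}
If $\bl$ consists of $u$ copies of $\delta^+$ and $u$ copies of $\delta^-$, in any order, then $X_{\bl}\neq0$.
\end{lemma}
\begin{proof}
For an $m\times m$ matrix $y$, let $\sigma^+(y)$ be the product of its top right corner minors of sizes $1,\ldots,m$. Let $\sigma^-(y)$ be the product of its bottom left corner minors of sizes $1,\ldots,m-1$. These are matrix coefficients, between a highest and a lowest weight vector, of the Schur modules of shapes $(m,\ldots,1)$ and $(m-1,\ldots,0)$. For $y\in B$ put $\sigma^\pm(y)=\prod_\rho\sigma^\pm(y_\rho)$. Then
$$
\Big\langle\prod_b\sigma^{\pm}(y^b)\Big\rangle,
$$
with the signs chosen according to $\bl$, is a linear combination of entries of $X_{\bl}$. We show that it is nonzero.

Give the $(i,j)$ entry of each block the cost $(i-j)^2$, and let the cost of a monomial be the sum of the costs of its factors. By the rearrangement inequality, the unique cheapest monomial of a minor is its main diagonal. The cheapest monomial of $\sigma^+$ is therefore the product of all entries with $i\le j$. That of $\sigma^-$ is the product of all entries with $i>j$.

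Hence $\prod_b\sigma^\pm(y^b)$ has a unique cheapest monomial, and it is of the kind in Lemma~\ref{lem:func}(c). By Lemma~\ref{lem:func}(b), every monomial not killed by the functional has this same cost. So the cheapest monomial is the only one that contributes, and its contribution is nonzero.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:mat} and~\ref{th:main}(i)]
For $\bl$ as in Lemma~\ref{lem:stair}, both $X_{\bl}$ and $X_{\hat{\bl}}$ are nonzero real symmetric matrices. The corresponding term of \eqref{eq:squares} is positive, so the integer $\Delta_{d,n}(\mathsf M_B)$ is positive. The weight $k=4du$ is divisible by $4$ and less than $8dn$. Now apply Lemma~\ref{lem:red}, recalling that $n_\rho$ divides $n$.
\end{proof}

\section{Unit tensor}\label{sec:unit}
The diagonals of our design will be unions of lines in copies of a discrete torus. The copies are glued so that the winding numbers of any diagonal solve a prescribed linear system. The solutions of this system form a lattice. Our diagonals correspond to lattice points on an ellipsoid with no lattice points inside, and this will force uniqueness.

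\subsection{A linear system}
Fix $r\ge2$, and take variables $\eps=(\eps_{a,b})$ with $a\in[d-1]$ and $0\le b<r$. Let $E$ be the set of $0/1$ vectors $\eps$ with $\eps_{a,0}=0$ for all $a$. Thus $|E|=2^{(d-1)(r-1)}$.

A \textit{register} $v$ is a symbol carrying a mode in $[d]$ and an integer linear form $f_v(\eps)$. Different registers may carry the same form. A \textit{gate} is a tuple of registers $g=(g_1,\ldots,g_d)$ such that $g_i$ has mode $i$ and $\sum_if_{g_i}=0$.

\begin{lemma}\label{lem:system}
There is a set $\Gamma$ of at most $12dr^2$ gates with the following properties, where $v$ ranges over the registers occurring in $\Gamma$.
\begin{enumerate}
\item[(P1)] The equations $\sum_iX_{g_i}=0$, $g\in\Gamma$, in unknowns $X_v$ are linearly independent. The map $\eps\mapsto(f_v(\eps))_v$ is a bijection from $\ZZ^{(d-1)r}$ onto their integer solutions.
\item[(P2)] For each gate $g$, the map $\eps\mapsto(f_{g_i}(\eps))_i$ is injective on $E$. Moreover, $|f_v|<d2^r$ on $E$.
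\item[(P3)] There are a list $V_0$ of registers and a constant $c>0$ such that
$$
\sum_{v\in V_0}f_v^2=c\sum_{a,b}4^b\eps_{a,b}^2 .
$$
Some gate $g^*$ has $g^*_1,\ldots,g^*_{d-1}\in V_0$, and $g^*_d$ occurs in no other gate.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F_a=\sum_b2^b\eps_{a,b}$. In mode $a\in[d-1]$ we start with \textit{input} registers carrying $F_a$ and $F_a+\eps_{a,b}$ for $1\le b<r$. These forms are a $\ZZ$-basis of the integer linear forms in $\eps$. The first gate is
$$
g^*=\Big(F_1,\ldots,F_{d-1},-\sum_aF_a\Big),
$$
whose last register is new and is never used again.

We add further gates by the following \textit{operation}. Suppose that registers of mode $a$ carry forms $f,f',f''$ in the variables $\eps_{a,\cdot}$ alone. Choose $a'\in[d-1]\setminus\{a\}$ and put $S=\sum_{i\in[d-1]\setminus\{a\}}F_i$. Add four gates, with the inputs $F_i$ in the modes $i\notin\{a,a',d\}$ and with the following registers in the other three modes:
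$$
\begin{array}{ccc}
\text{mode }a&\text{mode }a'&\text{mode }d\\[3pt]
f&F_{a'}&\boxed{-f-S}\\[5pt]
f'&\boxed{F_{a'}+f-f'}&-f-S\\[5pt]
f''&F_{a'}&\boxed{-f''-S}\\[5pt]
\boxed{f'+f''-f}&F_{a'}+f-f'&-f''-S
\end{array}
$$
A box marks a new register, which is reused where its form appears unboxed in a later row. The operation produces $f'+f''-f$ in mode $a$.

Every gate introduces exactly one new register that is not an input. So the equations are independent, and they determine all unknowns integrally from arbitrary values of the inputs. Each input will be used in some gate, so (P1) holds.

Fix $a$ and drop it from the notation. For $1\le b<r$ we produce successively
\begin{align*}
F-\eps_b&=F+F-(F+\eps_b),\\
F+(1-2^{j+1})\eps_b&=2\big(F+(1-2^j)\eps_b\big)-(F+\eps_b),\qquad j=1,\ldots,b,\\
F-2^{b+1}\eps_b&=\big(F+(1-2^{b+1})\eps_b\big)+F-(F+\eps_b).
\end{align*}
This takes fewer than $r^2$ operations in total.

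For $J\subseteq[r-1]$, let $F^J$ be $F$ with the signs of the terms $b\in J$ reversed. We have just produced the forms $F^{\{b\}}$. Since $F^{J\cup\{b\}}=F^J+F^{\{b\}}-F$ for $b\notin J$, any $F^J$ takes fewer than $r$ more operations.

Let $c<2r$ be the least power of $2$ with $c\ge r$. For $0\le w<c$, let $J_w$ be the set of $b<r$ whose binary expansion has odd scalar product with that of $w$. Note that $0\notin J_w$ and $J_0=\emptyset$. We produce all the forms $F^{J_w}$. By orthogonality of the characters of $\ZZ_2^{\log_2c}$,
$$
\sum_w(F^{J_w})^2=c\sum_b4^b\eps_b^2 .
$$
Let $V_0$ consist of these registers for all $a$, with the input $F_a$ used for $w=0$. This gives (P3). We used fewer than $3r^2$ operations for each $a$, so $|\Gamma|\le12dr^2$.

It remains to check (P2). Every argument or result of an operation is $F^J$, or is $F+t\eps_b$ with $t$ odd. Each such form determines $\eps_{a,\cdot}$ on $E$. This is clear for $F^J$. For $F+t\eps_b$, the value of $F$ is even on $E$, so the parity gives $\eps_b$ and then $F$. Thus, in a gate of an operation, mode $a$ determines $\eps_{a,\cdot}$. Every other mode $i<d$ then determines $F_i$, and hence $\eps_{i,\cdot}$. The gate $g^*$ displays all the $F_i$ directly.

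The inputs and the results of the operations have absolute value less than $2^r$ on $E$. Every other register carries a signed sum of at most $d$ of these forms.
\end{proof}

\subsection{The design}
Put $q=d2^r$, $N=dq$ and $x_v(\eps)=q+f_v(\eps)$. For $\eps\in E$, the $d$ numbers $x_{g_i}(\eps)$ of a gate are positive and sum to $N$.

Identify $\ZZ_N$ with $\{0,\ldots,N-1\}$. For $z\in\ZZ_N^d$ let $\gap_i(z)=(z_{i+1}-z_i)\bmod N$, where $z_{d+1}=z_1$. For $g\in\Gamma$ and $\eps\in E$ define the \textit{line}
$$
\Lambda_g(\eps)=\{z\in\ZZ_N^d:\ \gap_i(z)=x_{g_i}(\eps)\text{ for all }i\}.
$$
It has $N$ points, and each coordinate takes every value once. By (P2), the lines of a given gate are pairwise disjoint.

The gaps of a point $z$ of a line sum to $N$. So there is exactly one $i$ with $z_{i+1}<z_i$, and we call it the \textit{type} of $z$. Then
\begin{equation}\label{eq:gap}
\gap_i(z)=\begin{cases}z_{i+1}-z_i+N&\text{if $z$ has type $i$,}\\ z_{i+1}-z_i&\text{otherwise.}\end{cases}
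\end{equation}
The points of type $i$ on $\Lambda_g(\eps)$ are those for which $z_i$ is one of the top $x_{g_i}(\eps)$ values.

For each mode $i$, choose a permutation $\pi_i$ of $\Gamma$ whose cycles are the classes of gates sharing their $i$th register. Put $k=N|\Gamma|$ and identify $[k]$ with $\Gamma\times\ZZ_N$. To a point $z$ on a line of $g$ attach the cell $h(g,z)\in[k]^d$ with coordinates
$$
h(g,z)_i=\begin{cases}(\pi_i(g),z_i)&\text{if $z$ has type $i$,}\\(g,z_i)&\text{otherwise.}\end{cases}
$$
The cell determines $z$, and then $g$. For $\eps\in E$ define
$$
D_\eps=\{h(g,z):\ g\in\Gamma,\ z\in\Lambda_g(\eps)\}.
$$

These sets are pairwise disjoint, and each of them is a diagonal. To see the latter, consider the indices $\{g\}\times\ZZ_N$ in mode $i$. The points of $\Lambda_g(\eps)$ not of type $i$ use the bottom $N-x_{g_i}(\eps)$ of them. The points of type $i$ on $\Lambda_{\pi_i^{-1}(g)}(\eps)$ use the rest, because $\pi_i^{-1}(g)$ has the same $i$th register as $g$.

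\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
The only partition of $\bigcup_{\eps\in E}D_\eps$ into diagonals is $\{D_\eps\}_{\eps\in E}$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be such a partition, so that $|\mathcal D|=|E|$. For $D\in\mathcal D$ put $Z_g(D)=\{z:h(g,z)\in D\}$.

\textit{Step 1: each diagonal gives a lattice point.}
Fix $D$, and let $c_{g,i}$ be the number of points of type $i$ in $Z_g(D)$. The diagonal uses each index of $\{g\}\times\ZZ_N$ once in mode $i$. Therefore
$$
s_g:=\sum_jc_{g,j}-N=c_{g,i}-c_{\pi_i^{-1}(g),i}\qquad\text{for all }g,i.
$$
Summing over a cycle of $\pi_i$ gives $\sum_{g\ni v}s_g=0$ for every register $v$. This is a linear relation among the equations in (P1), so every $s_g$ is zero.

Hence $|Z_g(D)|=N$, and $c_{g,i}$ depends only on the register $g_i$. The numbers $c_{g,i}-q$ solve the equations in (P1). So $c_{g,i}=x_{g_i}(\eps^D)$ for a unique integer vector $\eps^D$. Counting all the cells of each gate and type gives
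\begin{equation}\label{eq:first}
\sum_{D\in\mathcal D}\eps^D=\sum_{\eps\in E}\eps .
\end{equation}

\textit{Step 2: second moments cannot increase.}
Let $v=g_i$. The points of type $i$ in $Z_g(D)$ have distinct coordinates $z_i$. So the sum of $N-1-z_i$ over them is at least $\binom{x_v(\eps^D)}2$. Equality holds exactly when they occupy the top $x_v(\eps^D)$ values, as they do for every $D_\eps$. Summing over both partitions gives
$$
\sum_{D\in\mathcal D}\binom{x_v(\eps^D)}2\le\sum_{\eps\in E}\binom{x_v(\eps)}2 .
$$
By \eqref{eq:first}, this is equivalent to
\begin{equation}\label{eq:second}
\sum_{D\in\mathcal D}f_v(\eps^D)^2\le\sum_{\eps\in E}f_v(\eps)^2 .
\end{equation}
Call $v$ \textit{tight} if equality holds. In that case the points of type $i$ in $Z_g(D)$ occupy the top values, for every $D$ and every gate $g$ with $g_i=v$.

\textit{Step 3: integrality.}
Sum \eqref{eq:second} over $V_0$. By (P3) and \eqref{eq:first},
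$$
\sum_D\sum_{a,b}4^b(\eps^D_{a,b})^2\le\sum_{\eps\in E}\sum_{a,b}4^b\eps_{a,b}^2=\sum_{\eps\in E}\sum_{a,b}4^b\eps_{a,b}=\sum_D\sum_{a,b}4^b\eps^D_{a,b}.
$$
But $t^2\ge t$ for every integer $t$, with equality only for $t\in\{0,1\}$. So equality holds throughout. All registers in $V_0$ are tight, and every $\eps^D$ is a $0/1$ vector. Now \eqref{eq:first} gives $\eps^D_{a,0}=0$, so $\eps^D\in E$.

\textit{Step 4: tightness forces lines.}
Suppose that $g_1,\ldots,g_{d-1}$ are tight, and that $g_d$ is tight or occurs only in $g$. We claim that $Z_g(D)=\Lambda_g(\eps^D)$ for all $D$.

First, each coordinate $z_i$ takes every value once on $Z_g(D)$. If $\pi_i(g)=g$, this holds because $D$ is a diagonal. If $g_i$ is tight, then the points of type $i$ in $Z_g(D)$ and those in $Z_{\pi_i^{-1}(g)}(D)$ occupy the same top values. The other points of $Z_g(D)$ must then fill the remaining values.

It follows from \eqref{eq:gap} that $\sum_{z\in Z_g(D)}\gap_i(z)=Nx_{g_i}(\eps^D)$. By the Cauchy--Schwarz inequality,
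$$
\sum_{z\in Z_g(D)}\gap_i(z)^2\ge N\,x_{g_i}(\eps^D)^2 .
$$
The left sides sum over $D$ to $N\sum_{\eps\in E}x_{g_i}(\eps)^2$. For $i<d$ the right sides have the same sum, by tightness and \eqref{eq:first}. So $\gap_i$ equals $x_{g_i}(\eps^D)$ throughout $Z_g(D)$ for every $i<d$. The last gap is determined by the others, and the claim follows.

\textit{Step 5: conclusion.}
By Step 3 and (P3), the claim applies to $g^*$. The sets $Z_{g^*}(D)$ are disjoint, so the map $D\mapsto\eps^D$ is injective. It is therefore a bijection onto $E$, and every register is tight. The claim now applies to all gates, which gives $D=D_{\eps^D}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:design} and~\ref{th:main}(ii)]
Take $r=1+\lceil(\log_2n)/(d-1)\rceil$, so that $r\ge2$ and $|E|\ge n$. Let $\HH$ be the union of any $n$ of the diagonals $D_\eps$. A second partition of $\HH$ would extend to one that contradicts Lemma~\ref{lem:unique}.

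The number $k=d^22^r|\Gamma|$ is divisible by $4$ and is at most $12d\,(dr)^2\,2^r$. Since $2^r<4n^{1/(d-1)}$ and $dr\le2(d+\log_2n)$, it satisfies \eqref{eq:kbound}. This proves Theorem~\ref{th:design}.

Put $\Delta'_{d,n}=\Delta_\HH$. Then $\Delta'_{d,n}(\mathsf I_n)=1$ by Lemma~\ref{lem:design}. For abelian $G$ we have $\mathsf M_B=\mathsf I_n$, and \eqref{eq:HG} gives the constant $n^{nk(d/2-1)}$.
\end{proof}

Corollary~\ref{cor:delta} follows from the existence of $\Delta'_{d,n}$ and the bound \eqref{eq:lower}.

\section{Algebra tensor}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Write $\Delta=\Delta_{d,n}$, and let $k$ be its weight. Suppose first that $A$ is semisimple, with Wedderburn isomorphism $\Phi:A\to B$. For $\ell_x=\tau\circ\Phi$ we have
$$
\Delta(C^A_d(x))=\det(\Phi)^{dk}\Delta(\mathsf M_B),
$$
which is nonzero by Theorem~\ref{th:mat}.

Now suppose that the radical $J$ of $A$ is nonzero. By \eqref{eq:fac}, it suffices to prove $\Delta(\mu_A)=0$, and by \eqref{eq:weight} we may do so in any basis. We follow \cite{bly}. Choose a basis adapted to the filtration $A=J^0\supseteq J\supseteq J^2\supseteq\cdots$, and let $\nu(i)$ be the largest $s$ with $a_i\in J^s$. A nonzero entry of $\mu_A$ at $(i_1,\ldots,i_{d-1},l)$ satisfies
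$$
\nu(l)\ge\nu(i_1)+\cdots+\nu(i_{d-1}).
$$
So, with $g=\mathrm{diag}(t^{\nu(i)})$, the tensor $\mu_A\circ(g^{-1},\ldots,g^{-1},g)$ stays bounded as $t\to0$. By \eqref{eq:weight}, the value of $\Delta$ on it is $t^{-k(d-2)\sum_i\nu(i)}\Delta(\mu_A)$. The exponent is negative because $d\ge3$ and $J\ne0$. Hence $\Delta(\mu_A)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am}
Amanov, A. (2026).
Group and algebra hyperdeterminant.
\textit{arXiv preprint} arXiv:2603.14378.

\bibitem{ay}
Amanov, A., Yeliussizov, D. (2023).
Fundamental invariants of tensors, Latin hypercubes, and rectangular Kronecker coefficients.
\textit{International Mathematics Research Notices}, \textbf{2023}(20), 17552--17599.

\bibitem{beh}
Behrend, F. A. (1946).
On sets of integers which contain no three terms in arithmetical progression.
\textit{Proceedings of the National Academy of Sciences USA}, \textbf{32}, 331--332.

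\bibitem{bly}
Bl\"aser, M., Lysikov, V. (2020).
Slice rank of block tensors and irreversibility of structure tensors of algebras.
In \textit{MFCS 2020} (pp.~17:1--17:15).

\bibitem{bi}
B\"urgisser, P., Ikenmeyer, C. (2017).
Fundamental invariants of orbit closures.
\textit{Journal of Algebra}, \textbf{477}, 390--434.

\bibitem{dlo}
De Loera, J. A., Onn, S. (2006).
All linear and integer programs are slim 3-way transportation programs.
\textit{SIAM Journal on Optimization}, \textbf{17}, 806--821.

\bibitem{dw}
Derksen, H., Weyman, J. (2000).
Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients.
\textit{Journal of the American Mathematical Society}, \textbf{13}, 467--479.

\bibitem{ercan}
Ercan, E. (2026).
Linear saturation for Rota's basis conjecture in every rank, and two copies in almost every even rank.
\textit{arXiv preprint} arXiv:2612.11180.

\bibitem{frob}
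Frobenius, G. (1896).
\"Uber die Primfactoren der Gruppendeterminante.
\textit{Sitzungsberichte der K\"oniglich Preussischen Akademie der Wissenschaften zu Berlin}, 1343--1382.

\bibitem{glynn}
Glynn, D. G. (2010).
The conjectures of Alon--Tarsi and Rota in dimension prime minus one.
\textit{SIAM Journal on Discrete Mathematics}, \textbf{24}, 394--399.

\bibitem{knu}
Knutson, A. (2009).
Frobenius splitting, point-counting, and degeneration.
\textit{arXiv preprint} arXiv:0911.4941.

\bibitem{lzx}
Li, X., Zhang, L., Xia, H. (2025).
Two classes of minimal generic fundamental invariants for tensors.
\textit{Linear Algebra and its Applications}, \textbf{720}, 174--212.

\bibitem{mac}
Macdonald, I. G. (1995).
\textit{Symmetric functions and Hall polynomials} (2nd ed.).
Oxford University Press.

\end{thebibliography}
\end{document}
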